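\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Singular SDEs with drifts of linear growth]
{Strong Solutions and Flows for Singular SDEs with Drifts of Linear Growth: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strong solutions, measurable drift, Malliavin calculus, Sobolev flows, Davie's estimate.}
\subjclass[2020]{60H10, 60H07, 60H50.}

\begin{abstract}
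We study the stochastic differential equation
\[
\mathrm{d}X_t=b(t,X_t)\dd t+\mathrm{d}B_t,\qquad X_0=x\in\R^d,
\]
for a Borel drift with $|b(t,x)|\le a+k|x|$. We give a short proof that, on every time horizon, it has a unique strong solution, that this solution is locally Malliavin differentiable, and that the solutions form a flow of locally Sobolev homeomorphisms. The proof rests on two Gaussian integrations by parts and the variation of constants formula. It also shows that the derivatives have moments of order $p$ up to a time of order $1/(pk)$, and at all times if the drift is sublinear. Menoukeu-Pamen and Mohammed state that the derivatives are square integrable on every horizon. We show by an example that this part of their theorems is false and that the order $1/(pk)$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. One is to give a short proof of the results of Menoukeu-Pamen and Mohammed \cite{MM} on strong solutions, Malliavin regularity and Sobolev flows for singular stochastic differential equations (SDEs). The other is to correct the range of times on which their integrability statements hold. The equation is
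\begin{equation}\label{sde}
\mathrm{d}X_t=b(t,X_t)\dd t+\mathrm{d}B_t,\qquad 0\le t\le T,\qquad X_0=x\in\R^d,
\end{equation}
where $B$ is a Brownian motion in $\R^d$ and the drift $b$ is only assumed to be Borel measurable, with
\begin{equation}\label{growth}
|b(t,x)|\le a+k|x|
\end{equation}
for some constants $a,k\ge0$.

For bounded $b$, strong existence and uniqueness are due to Zvonkin \cite{Zvo} when $d=1$ and to Veretennikov \cite{Ver} in general. They extend to \eqref{growth} by localisation. These proofs, and their descendants for integrable drifts \cite{KR,FF}, depend on Sobolev regularity theory for parabolic equations.

Meyer-Brandis and Proske \cite{MBP} constructed solutions in another way, by compactness on Wiener space and white noise analysis. For bounded drifts their method gives Malliavin differentiability \cite{MMNPZ} and a Sobolev flow \cite{MNP}. Linear growth was considered by Nilssen \cite{Nil}, in dimension one and for short times, and then in \cite{MM}. The multidimensional results rest on a difficult estimate of Davie \cite{Dav} for iterated integrals of derivatives of the drift. Shaposhnikov \cite{Sha} obtained its scalar form by time reversal, but the Jacobian of a flow involves products of non-commuting matrices. Fang and Tian \cite{FT} recently revisited the estimate and still use the key lemma of the original proof.

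The work closest to ours is that of Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}. They observed that expected products of first derivatives solve a closed parabolic system, and that an energy estimate for this system does not involve $\nabla b$. Luo and Zhao \cite{LZ} use this idea to simplify the compactness method. Both papers allow drifts with much stronger local singularities than ours. Their energy bounds are integrated over the starting point. To reach the SDE, \cite{BFGM} goes through the transport and continuity equations, while \cite{LZ} uses compactness on Wiener space, Krylov estimates and a separate uniqueness argument.

Our first aim is achieved in two steps.
\begin{enumerate}
\item We take the system of moments from \cite{BFGM}, but measure its energy against the heat kernel issued from the starting point. Two Gaussian integrations by parts then bound the Jacobian of a smooth flow at \emph{every} point, in terms of $\sup|b|$ alone (Lemma \ref{jac}). The bound itself is known: Rezakhanlou \cite{Rez} derived it from Davie's estimate. Here Davie's estimate is a by-product (Remark \ref{davie}).
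\item Because the bound is pointwise, we can insert it in the variation of constants formula of Alekseev and Gr\"obner \cite{Ale,Gro}. This shows that \emph{any} weak solution is the limit of the solutions of the mollified equations. Strong existence and pathwise uniqueness thus come from a single inequality, \eqref{conv} below. For other uses of this formula for SDEs see \cite{HHJM}; uniqueness is also proved by comparison with a flow in \cite{Sha}.
\end{enumerate}
We need no parabolic regularity theory, expansion in iterated integrals, compactness criterion on Wiener space, white noise analysis or Yamada--Watanabe theorem. Besides It\^o's formula and Girsanov's theorem, the probabilistic tools are the textbook facts listed in Section \ref{prelim}.

We turn to the second aim. Theorems 3.1 and 3.4 of \cite{MM} assert the existence of a unique strong solution and of a flow of homeomorphisms, and we prove these assertions in full. They also assert that, at all times, $X_t$ belongs to the Malliavin space $\D^{1,2}$ and the flow has square integrable weighted Sobolev norms. \emph{We do not prove these two assertions as stated, because they are false}, already for $d=1$, $T=1$ and $|b(t,x)|\le4(1+|x|)$. We prove their local versions at all times. We prove the global versions on a time range determined by $k$, and at all times when the drift is sublinear. For the Malliavin derivative this range is optimal up to a dimensional constant. The applications in \cite{MM} to multiplicative noise and to delay equations are not considered here.

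Section \ref{prelim} collects the background, Section \ref{results} states the results, and Section \ref{proofs} proves the positive ones. The counterexample is in Section \ref{example}. The energy estimate is proved in Appendix \ref{app}.

\section{Preliminary Background}\label{prelim}

We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $|\cdot|_{\rm op}$ for the operator norm, $\|\cdot\|_p$ for the norm of $L^p(P)$, and $q_t$ for the density of $B_t$. A function is called \emph{smooth} if it is $C^\infty$ and bounded, with bounded derivatives of all orders. A drift given on $[0,T]$ is extended by zero to all real times.

A \emph{solution} of \eqref{sde} is a continuous process, adapted to some filtration for which $B$ is a Brownian motion, such that almost surely $\int_0^T|b(u,X_u)|\dd u<\infty$ and \eqref{sde} holds in integral form. It is \emph{strong} if it is adapted to the augmented filtration of $B$.

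\subsection{Stochastic flows}
For flows we use the canonical two-sided Brownian motion on the completed Wiener space $(\Omega,\mathcal F,P)$, with shifts $\theta_t\omega=\omega(t+\cdot)-\omega(t)$.

\begin{defi}
A stochastic flow for $b$ is a random field $\phi_{s,t}(x)$, $s,t\in\R$, $x\in\R^d$, such that $\phi_{s,t}(x)$ is measurable for the completed $\sigma$-field of the increments of $B$ between $s$ and $t$, and such that, outside a single null set, $\phi$ is continuous in $(s,t,x)$ and satisfies, for all $s,u,t,x$,
\begin{gather}
\phi_{s,t}(x)=x+\int_s^tb(r,\phi_{s,r}(x))\dd r+B_t-B_s,\label{floweq}\\
\phi_{u,t}\circ\phi_{s,u}=\phi_{s,t},\qquad \phi_{s,s}=\mathrm{id}.\label{group}
\end{gather}
In particular, $\phi_{s,t}$ is a homeomorphism with inverse $\phi_{t,s}$.
\end{defi}

Equation \eqref{floweq} keeps its form under translations of time and under the reflection $b\mapsto-b(-\,\cdot,\cdot)$, $B\mapsto B_{-\,\cdot}$. Hence what we prove for $0=s\le t$ holds for all $s,t\in\R$.

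If $b$ is smooth, then $\phi_{s,t}(x)=\psi_{s,t}(x-B_s)+B_t$, where $\psi$ is the flow of the ordinary differential equation $\dot y=b(t,y+B_t)$. For every continuous path $B$, the map $\psi$ is $C^1$ in $(s,t,y)$, and
\begin{equation}\label{ode}
\partial_t\nabla\phi_{s,t}(x)=\nabla b(t,\phi_{s,t}(x))\nabla\phi_{s,t}(x),\qquad
\partial_s\psi_{s,t}(y)=-\nabla\psi_{s,t}(y)\,b(s,y+B_s).
\end{equation}

As in \cite{MM}, a \emph{weight} is a Borel function $\mathfrak p:\R^d\to(0,\infty)$ with $\int e^{|x|^2}\mathfrak p(x)\dd x<\infty$. The space $W^{1,p}(\R^d,\mathfrak p)$ consists of the weakly differentiable $f$ for which $\big(\int(|f|^p+|\nabla f|^p)\,\mathfrak p\dd x\big)^{1/p}$ is finite.

\subsection{The Malliavin derivative}
Let $H=L^2([0,T])$ and $p\ge2$. We denote by $\D^{1,p}$ the domain in $L^p(P)$ of the Malliavin derivative $D$, and by $\|DF\|_p$ the $L^p(P)$ norm of $|DF|_H$. We use the following facts; see \cite[Lemma 1.5.3, Proposition 1.3.16 and Section 2.2]{Nua}.
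\begin{enumerate}
\item[(M1)] If $F_n\in\D^{1,p}$, $F_n\to F$ in $L^p$ and $\|DF_n\|_p\le M$, then $F\in\D^{1,p}$ and $\|DF\|_p\le M$.
\item[(M2)] If two elements of $\D^{1,p}$ agree a.s.\ on an event, so do their derivatives.
\item[(M3)] If $b$ is Borel, $C^1$ in $x$, and $b,\nabla b$ are bounded, then $X_t\in\D^{1,p}$ and $D_uX_t=\nabla\phi_{u,t}(X_u)\one_{\{u\le t\}}$.
\end{enumerate}
A random variable is in $\D^{1,p}_{\loc}$ if there are events $A_n\uparrow\Omega$ on each of which it agrees with an element of $\D^{1,p}$. Its derivative is then well defined by (M2).

\subsection{Preliminary facts}
Under \eqref{growth}, equation \eqref{sde} has a solution on some probability space. This is Girsanov's theorem with the Bene\v s condition \cite[Proposition 5.3.6]{KS}. By Gronwall's lemma, every solution started from $x$ at time $s$ satisfies, for $u$ between $s$ and $t$,
\begin{equation}\label{gronwall}
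|X_u|\le\rho_{s,t}(x):=\big(|x|+a|t-s|+B^*_{s,t}\big)e^{k|t-s|},
\end{equation}
where $B^*_{s,t}$ is the maximum of $|B_u-B_s|$ over these $u$.

Let $[\,\cdot\,]_Q$ be the H\"older seminorm of exponent $1/4$ on a compact cube $Q\subset\R^m$. Kolmogorov's criterion \cite[Theorem 1.4.1]{Kun} says that, for a continuous random field $Z$ on $Q$ and $p>4m$,
\begin{equation}\label{kolm}
\|Z(z)-Z(z')\|_p\le L|z-z'|^{1/2}\ \text{ for all }z,z'\in Q\quad\Longrightarrow\quad E\,[Z]_Q\le C(p,Q)\,L.
\end{equation}

Finally, solutions spend no time in null sets. This is well known, and we include a proof.

\begin{lemm}\label{null}
Let $X$ solve \eqref{sde} for some Borel drift, and let $\mathcal N\subset[0,T]\times\R^d$ be a Borel set of Lebesgue measure zero. Then $\int_0^T\one_{\mathcal N}(t,X_t)\dd t=0$ a.s.
\end{lemm}

\begin{proof}
Write $X_t=x+\int_0^tv_u\dd u+B_t$. By switching $v$ off at a stopping time, we may assume that $\int_0^T|v_u|\dd u$ is bounded. For $0\le f\in C_c^\infty(\R^d)$, It\^o's formula for $(q_{t-u}*f)(X_u)$ gives $Ef(X_t)\le\int fg_t\dd y$, where
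\[
g_t(y)=q_t(x-y)+E\int_0^t|v_u|\,|\nabla q_{t-u}(X_u-y)|\dd u .
\]
Since $\int|\nabla q_r|\dd y\le\sqrt{d/r}$, we have $\int_0^T\!\int g_t\dd y\dd t<\infty$. So $X_t$ has a density for almost every $t$, and Fubini's theorem concludes the proof.
\end{proof}

Changing $b$ on a null set therefore does not change the solutions, and it makes no difference whether \eqref{growth} holds everywhere or, as in \cite{MM}, almost everywhere. We assume that it holds everywhere.

\section{Statements of the Main Results}\label{results}

Throughout, $c>0$ is a constant that depends only on $d$. It is fixed before Lemma \ref{sum}.

\subsection{Existence and uniqueness of the strong solution}

\begin{thm}\label{main1}
Let $b$ be Borel and satisfy \eqref{growth}. Let $T>0$, $x\in\R^d$ and $p\ge2$.
\begin{enumerate}
\item[(i)] Equation \eqref{sde} has a strong solution $X$, and every solution driven by $B$ is indistinguishable from $X$.
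\item[(ii)] $X_t\in\D^{1,p}_{\loc}$ for all $t\in[0,T]$.
\item[(iii)] $X_t\in\D^{1,p}$ for all $t\in[0,T]$ with $pkt\le c$.
\end{enumerate}
\end{thm}

\subsection{Existence of a Sobolev differentiable stochastic flow}

\begin{thm}\label{main2}
Let $b:\R\times\R^d\to\R^d$ be Borel and satisfy \eqref{growth}. Then $b$ has a stochastic flow $\phi$. For all $s,t\in\R$ and $p\ge2$, the maps $\phi_{s,t}$ and $\phi_{s,t}^{-1}$
\begin{enumerate}
\item[(i)] belong almost surely to $W^{1,p}_{\loc}(\R^d)$;
\item[(ii)] belong to $L^p(\Omega;W^{1,p}(\R^d,\mathfrak p))$ for every weight $\mathfrak p$, if $pk|t-s|\le c$ and $p^2k^2|t-s|\le c$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cocycle}
If $b$ does not depend on time, the flow has a version that is a perfect cocycle:
\[
\phi_{0,t_1+t_2}(\cdot,\omega)=\phi_{0,t_2}(\cdot,\theta_{t_1}\omega)\circ\phi_{0,t_1}(\cdot,\omega)
\qquad\text{for all }\omega\in\Omega,\ t_1,t_2\in\R.
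\]
\end{cor}

\begin{rem}
The restrictions on time do not involve $a$. If in addition $\sup_t|b(t,x)|=o(|x|)$ as $|x|\to\infty$, then $k$ can be taken arbitrarily small and they disappear. This covers the bounded drifts of \cite{MMNPZ,MNP}. Sobolev exponents below $2$ follow from the case $p=2$, because weights are integrable.
\end{rem}

\subsection{Necessity of a restriction on time}

\begin{thm}\label{main3}
Let $d=1$, $p\ge2$ and $k=4/(p-1)$. There is a function $\beta\in C^\infty(\R)$ with $|\beta(y)|\le k(1+|y|)$ such that, for the drift $b(t,y)=\one_{[1/2,1]}(t)\beta(y)$ and every starting point $x$,
\[
E|\phi_{0,1}'(x)|^p=\infty\qquad\text{and}\qquad X_1\notin\D^{1,p}.
\]
\end{thm}

\begin{rem}
For $p=2$ we obtain $X_1\notin\D^{1,2}$, and $\phi_{0,1}\notin L^2(\Omega;W^{1,2}(\R,\mathfrak p))$ for every weight. This contradicts Theorems 3.1 and 3.4 of \cite{MM}. Adding coordinates with zero drift gives the same example in any dimension. Since $pk\le8$ here, the constant $c$ in Theorem \ref{main1}(iii) cannot be replaced by $8$.

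The continuation argument of \cite{MM} doubles the exponent at each step, so it needs moments of all orders on steps of a fixed length. By Brownian scaling, Theorem \ref{main3} shows that the admissible length decreases like $1/p$.
\end{rem}

\section{Proofs of the Main Results}\label{proofs}

\subsection{Proof of existence and uniqueness of the strong solution}

Everything is deduced from the following bound for smooth drifts.

\begin{lemm}\label{jac}
There is $C_0=C_0(d)\ge1$ such that, for every smooth drift with $|b|\le K$, all $p\ge1$ and all $s,t,x$,
\[
\|\nabla\phi_{s,t}(x)\|_p\le M_p(K,|t-s|),\qquad\text{where }M_p(K,\tau):=C_0\exp(C_0\,pK^2\tau).
\]
\end{lemm}

It comes from an estimate for the mean of a linear equation whose coefficient is in divergence form.

\begin{prop}\label{key}
Let $F_1,\dots,F_d:\R\times\R^d\to\R^{N\times N}$ be smooth, with $\sum_i|F_i|_{\rm op}^2\le\kappa^2$ everywhere, and let $V=\sum_i\partial_iF_i$. If $\dot Z_s=V(s,x+B_s)Z_s$ and $Z_0\in\R^N$ is deterministic, then
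\[
|EZ_t|\le e^{d+9\kappa^2t}\,|Z_0|,\qquad t\ge0 .
\]
\end{prop}

The proposition is proved in Appendix \ref{app}, independently of the rest of the paper.

\begin{proof}[Proof of Lemma \ref{jac}]
We may take $0=s\le t$. Let $m=\lceil p\rceil\le2p$, let $v$ be a unit vector, and let $z$ solve $\dot z_u=\nabla b(u,x+B_u)z_u$ with $z_0=v$. Since $\nabla b=\sum_i\partial_i(b\,e_i^\top)$, the tensor power $Z=z^{\otimes2m}$ solves the equation of Proposition \ref{key} with
\[
F_i=\sum_{l=1}^{2m}I^{\otimes(l-1)}\otimes(b\,e_i^\top)\otimes I^{\otimes(2m-l)},\qquad\kappa^2=4dm^2K^2 .
\]
Now $|z_t|^{2m}$ is the scalar product of $Z_t$ with the tensor $(\sum_ie_i\otimes e_i)^{\otimes m}$, whose norm is $d^{m/2}$. Hence
\[
E|z_t|^{2m}\le d^{m/2}\exp(d+36dm^2K^2t).
\]
The Girsanov density $\mathcal E=\exp\big(\int_0^tb(u,x+B_u)\cdot\mathrm{d}B_u-\frac12\int_0^t|b(u,x+B_u)|^2\dd u\big)$ satisfies $E\mathcal E^2\le e^{K^2t}$. Under $\mathcal E\cdot P$ the process $x+B$ has the law of $\phi_{0,\cdot}(x)$ on $[0,t]$. By \eqref{ode} and the Cauchy--Schwarz inequality,
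\[
E|\nabla\phi_{0,t}(x)v|^m=E\big[|z_t|^m\mathcal E\big]\le d^{m/4}\exp\big(d/2+19dm^2K^2t\big).
\]
Take $m$-th roots and sum over $v=e_1,\dots,e_d$.
\end{proof}

For $R>0$ let $b^R=b\,\one_{\{|x|\le R\}}$. This drift satisfies \eqref{growth} and is bounded by $a+kR$. Let $b^{R,n}$ be its standard mollifications in $(t,x)$. They are smooth, bounded by $a+kR$, and converge to $b^R$ almost everywhere. We denote their flows by $\phi^{R,n}$.

\begin{proof}[Proof of Theorem \ref{main1}\textup{(i)} and \textup{(ii)}]
Let $X$ be any solution, on any probability space, and fix $t\le T$. Let $\psi$ be the flow of $\dot y=b^{R,n}(u,y+B_u)$. The path $X-B$ is absolutely continuous, with derivative $b(u,X_u)$. Differentiating $u\mapsto\psi_{u,t}(X_u-B_u)$ by means of \eqref{ode} and integrating over $[0,t]$ gives the pathwise Alekseev--Gr\"obner formula
\[
X_t-\phi^{R,n}_{0,t}(x)=\int_0^t\nabla\phi^{R,n}_{u,t}(X_u)\,(b-b^{R,n})(u,X_u)\dd u .
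\]
On the event $A_R=\{\rho_{0,t}(x)\le R\}$ we may replace $b$ by $b^R$ in this formula, by \eqref{gronwall}. The field $\nabla\phi^{R,n}_{u,t}(\cdot)$ depends only on the increments of $B$ after time $u$, so it is independent of $X_u$. Minkowski's inequality and Lemma \ref{jac} therefore give
\begin{equation}\label{conv}
\big\|\one_{A_R}\big(X_t-\phi^{R,n}_{0,t}(x)\big)\big\|_p
\le M_p(a+kR,t)\int_0^t\big\|(b^R-b^{R,n})(u,X_u)\big\|_p\dd u .
\end{equation}
The right-hand side tends to zero as $n\to\infty$, by Lemma \ref{null} and bounded convergence.

The events $A_R$ increase to $\Omega$. Both $A_R$ and $\phi^{R,n}_{0,t}(x)$ are determined by $(B_u)_{u\le t}$ and do not depend on the choice of $X$. Hence every solution is strong, and two solutions driven by the same Brownian motion coincide. A solution exists on some probability space. As it is a measurable function of its Brownian motion, it yields a solution on every space. This proves (i).

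Let $X^R$ be the solution with drift $b^R$. For $X^R$ the estimate \eqref{conv} holds without the indicator. Thus, for all $p\ge2$,
\begin{equation}\label{local}
\phi^{R,n}_{0,t}(x)\to X^R_t\ \text{ in }L^p,\qquad\text{and}\qquad X_t=X_t^R\ \text{ a.s.\ on }A_R .
\end{equation}
By (M3), independence and Lemma \ref{jac}, we have $\|D_u\phi^{R,n}_{0,t}(x)\|_p\le M_p(a+kR,t)$ for $u\le t$. Minkowski's inequality and (M1) then give
\begin{equation}\label{mall}
X_t^R\in\D^{1,p},\qquad\|DX^R_t\|_p\le\sqrt t\,M_p(a+kR,t).
\end{equation}
Together with \eqref{local}, this proves (ii).
\end{proof}

To remove the localisation we compare the growth of $M_p(a+kR,\tau)$ in $R$ with the Gaussian tail of $B^*$. Set $C_1=54C_0$ and $c=1/(8dC_1)$.

\begin{lemm}\label{sum}
Let $p\ge2$, $r\ge0$ and $\tau=|t-s|>0$, with $pk\tau\le c$. For integers $j\ge1$ put $R_j=(r+a\tau+j)e^{k\tau}$. Suppose that, for each $j$, the random variable $G$ agrees a.s.\ on $\{B^*_{s,t}\le j\}$ with some $G_j$ such that $\|G_j\|_{2p}\le M_{2p}(a+kR_j,\tau)$. Then
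\[
\|G\|_p\le C\exp(C_1pk^2\tau r^2),\qquad C=C(d,a,p,\tau).
\]
\end{lemm}

\begin{proof}
Since $k\tau\le1$, we have $a+kR_j\le4a+3kr+3kj$, and so $(a+kR_j)^2\le48a^2+27k^2(r^2+j^2)$. Also $P(B^*_{s,t}\ge y)\le2d\,e^{-y^2/(2d\tau)}$. By H\"older's inequality on the events $\{j-1\le B^*_{s,t}<j\}$,
\[
\|G\|_p\le\sum_{j\ge1}\|G_j\|_{2p}\,P(B^*_{s,t}\ge j-1)^{\frac1{2p}}
\le C'e^{C_1pk^2\tau r^2}\sum_{j\ge1}\exp\Big(C_1pk^2\tau j^2-\frac{(j-1)^2}{4dp\tau}\Big).
\]
The series converges because $C_1pk^2\tau\le C_1c^2/(p\tau)\le1/(8dp\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}\textup{(iii)}]
Let $t>0$. Take $s=0$ and $r=|x|$ in Lemma \ref{sum}, so that $\{B^*_{0,t}\le j\}=A_{R_j}$. For each $l\ge1$, the lemma applies to
\[
G=t^{-1/2}|DX_t^{R_l}|_H,\qquad G_j=t^{-1/2}|DX_t^{R_{j\wedge l}}|_H,
\]
by \eqref{local}, (M2) and \eqref{mall}. Hence $\sup_l\|DX_t^{R_l}\|_p<\infty$. Moreover $|X_t-X_t^R|\le2\rho_{0,t}(x)\one_{\Omega\setminus A_R}$, which tends to zero in $L^p$ as $R\to\infty$. Now apply (M1).
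\end{proof}

\subsection{Proof of existence of a Sobolev differentiable stochastic flow}

We first treat the truncated drifts.

\begin{prop}\label{bounded}
For each $R>0$, a subsequence of $(\phi^{R,n})_n$ converges almost surely, locally uniformly in $(s,t,x)$, to a stochastic flow $\phi^R$ for $b^R$. For all $s,t$ and $p\ge2$ we have $\phi^R_{s,t}\in W^{1,p}_{\loc}$ a.s., and
\begin{equation}\label{aebound}
\|\nabla\phi^R_{s,t}(x)\|_p\le M_p(a+kR,|t-s|)\qquad\text{for a.e.\ }x .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: convergence.} Let $Q\subset\R^{d+2}$ be a compact cube. The flow of any smooth drift bounded by $K$ satisfies, on $Q$,
\begin{equation}\label{incr}
\|\phi_{s,t}(x)-\phi_{s',t'}(x')\|_p\le C(d,p,K,Q)\big(|s-s'|^{1/2}+|t-t'|^{1/2}+|x-x'|\big).
\end{equation}
Indeed, the increment in $t$ is controlled by \eqref{floweq}, and the increment in $x$ by Lemma \ref{jac}. For the increment in $s$, suppose that $s'$ lies between $s$ and $t$. Then $\phi_{s,t}(x)=\phi_{s',t}(\xi)$, where $\xi=\phi_{s,s'}(x)$ is independent of $\phi_{s',t}$, and so
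\[
\|\phi_{s,t}(x)-\phi_{s',t}(x)\|_p\le M_p(K,|t-s'|)\,\|\xi-x\|_p\le C|s-s'|^{1/2}.
\]
The case where $s$ lies between $s'$ and $t$ is symmetric. If $t$ lies between $s$ and $s'$, both terms are within $C|s-s'|^{1/2}$ of $x$ in $L^p$.

By \eqref{incr} and \eqref{kolm}, $\sup_nE\,[\phi^{R,n}]_Q<\infty$. By \eqref{local}, $\phi^{R,n}_{s,t}(x)$ converges in $L^1$ for each $(s,t,x)$. For a finite $\delta$-net $S$ of $Q$ we have $\sup_Q|f|\le\max_S|f|+\delta^{1/4}[f]_Q$, so the sequence is Cauchy in $L^1(\Omega;C(Q))$. A diagonal subsequence converges a.s.\ locally uniformly. Its limit $\phi^R$ is continuous and inherits \eqref{group} and the required measurability. By \eqref{local}, it satisfies \eqref{floweq} with drift $b^R$, almost surely for each fixed $(s,t,x)$.

\emph{Step 2: a single null set.} For Borel $f:\R\times\R^d\to[-1,1]$ put
\[
I^f(s,t,x)=\int_s^tf(u,\phi^R_{s,u}(x))\dd u .
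\]
We claim that $I^f$ is a.s.\ continuous. If $f$ is smooth, consider the smooth drift $(b^{R,n},f)$ on $\R^{d+1}$. The last coordinate of its flow, started at $(x,0)$, is $\int_s^tf(u,\phi^{R,n}_{s,u}(x))\dd u$ plus a Brownian increment. So \eqref{incr} in dimension $d+1$, \eqref{kolm} and Fatou's lemma give $E\,[I^f]_Q\le C_Q$ for every $Q$, with $C_Q$ independent of $f$.

If $f_l\to f$ pointwise, then $I^{f_l}\to I^f$ pointwise, and hence $[I^f]_Q\le\liminf_l[I^{f_l}]_Q$. By Fatou's lemma, the class of $f$ for which $I^f$ is a.s.\ continuous and satisfies these bounds is closed under pointwise limits. It therefore contains every Borel function with values in $[-1,1]$, which proves the claim.

Apply the claim to multiples of the components of $b^R$. Almost surely, the two sides of \eqref{floweq} are continuous and agree at rational points, so they agree everywhere. The same argument, with Lemma \ref{null}, shows that $I^f$ vanishes identically a.s.\ when $f$ is the indicator of a null set. So the flow, too, is unaffected by changing the drift on such a set.

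\emph{Step 3: the derivative.} Fix $s,t$ and a ball $U$. By Lemma \ref{jac},
\[
E\int_U|\nabla\phi^{R,n}_{s,t}|^p\dd x\le|U|\,M_p(a+kR,|t-s|)^p .
\]
Also $\phi^{R,n}_{s,t}\to\phi^R_{s,t}$ in $L^p(\Omega\times U)$, by \eqref{local} and bounded convergence. By weak compactness, $\phi^R_{s,t}\in L^p(\Omega;W^{1,p}(U))$, with the same bound on the gradient. Since $U$ is arbitrary, Lebesgue's differentiation theorem gives \eqref{aebound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $R\le R'$. By \eqref{local} at rational points and continuity, almost surely $\phi^R=\phi^{R'}$ on the open set $O_R=\{(s,t,x):\rho_{s,t}(x)<R\}$. These sets increase to $\R^{d+2}$. Hence $\phi^R$ converges a.s.\ locally uniformly, as $R\to\infty$ through the integers, to a field $\phi$ such that, for each $R>0$,
\begin{equation}\label{patch}
\phi=\phi^R\ \text{ on }O_R,\qquad\text{almost surely}.
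\end{equation}
The field $\phi$ inherits continuity, measurability and \eqref{group}. It satisfies \eqref{floweq} by \eqref{patch} and \eqref{gronwall}. So it is a stochastic flow for $b$. Since $\phi_{s,t}^{-1}=\phi_{t,s}$, it suffices to prove (i) and (ii) for $\phi_{s,t}$ with $s\ne t$.

Assertion (i) follows from \eqref{patch} and Proposition \ref{bounded}. For (ii), let $r\ge1$ be an integer and let $R_j$ be as in Lemma \ref{sum}. On the event $\{B^*_{s,t}\le j\}$, the maps $\phi_{s,t}$ and $\phi^{R_j}_{s,t}$ agree on the ball $\{|x|<r\}$, and so do their gradients. By \eqref{aebound} and Fubini's theorem, Lemma \ref{sum} applies to $G=|\nabla\phi_{s,t}(x)|$ for a.e.\ $x$ with $r-1\le|x|<r$. Since $C_1p^2k^2|t-s|\le C_1c\le1/8$, we obtain
\[
E|\nabla\phi_{s,t}(x)|^p\le C^pe^{(|x|+1)^2/8}\le C'e^{|x|^2}\qquad\text{for a.e.\ }x\in\R^d .
\]
By \eqref{gronwall}, $E|\phi_{s,t}(x)|^p\le C''(1+|x|)^p$. Integrating both bounds against $\mathfrak p$ proves (ii).
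\end{proof}

\begin{proof}[Proof of Corollary \ref{cocycle}]
The drifts $b^{R,n}$ do not depend on time, so
\[
\phi^{R,n}_{s,t}(x,\theta_u\omega)=\phi^{R,n}_{s+u,t+u}(x,\omega)\qquad\text{for all }s,t,u,x,\omega .
\]
Let $\Omega^*$ be the set on which the chosen subsequence of $(\phi^{R,n})_n$ converges locally uniformly for each integer $R$, and the limits converge locally uniformly as $R\to\infty$. It has full measure, and the identity above shows that it is invariant under all shifts. On $\Omega^*$ both this identity and \eqref{group} pass to the limit $\phi$, and together they give the cocycle property. Outside $\Omega^*$, set $\phi_{s,t}=\mathrm{id}$.
\end{proof}

\section{A Counterexample on Long Time Intervals}\label{example}

We place a repelling point, with rate of order $n^2$, at each integer $n\ge3$. The probability of reaching it and staying close to it is exponentially small in $n^2$, but the derivative gained there more than compensates.

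\begin{proof}[Proof of Theorem \ref{main3}]
For $n\ge3$ let $\chi_n$ be a $C^\infty$ function with values in $[0,1]$, equal to $1$ for $|y-n|\le1/n$ and to $0$ for $|y-n|\ge1/n+1/(2n^2)$. The supports are disjoint. Set
\[
\beta(y)=\sum_{n\ge3}kn^2(y-n)\chi_n(y).
\]
On the support of $\chi_n$ we have $|\beta(y)|\le k(n+\frac12)\le k(1+|y|)$. Since $\beta$ is $C^\infty$ with linear growth, the flow is given by an ordinary differential equation, and
\[
\phi_{0,1}'(x)=J(x+B_{1/2}),\qquad
J(y):=\phi_{1/2,1}'(y)=\exp\int_{1/2}^1\beta'(\phi_{1/2,u}(y))\dd u .
\]
The field $J$ is independent of $B_{1/2}$.

Fix $n\ge3$ and $y$ with $|y-n|\le1/(2n)$. Put $\lambda=kn^2$ and $Y_u=\phi_{1/2,1/2+u}(y)-n$ for $0\le u\le1/2$. Let $\sigma$ be the first time at which $|Y|=1/n$, with $\sigma=\infty$ if there is none. Up to time $\sigma$, the process $Y$ is a diffusion with generator $\frac12\partial_z^2+\lambda z\partial_z$. Let
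\[
h(z)=e^{-\lambda z^2}\cos(\pi nz/2),\qquad\mu=\lambda+\pi^2n^2/8 .
\]
A direct computation gives, for $|z|\le1/n$,
\[
\tfrac12h''+\lambda zh'+\mu h=\tfrac{\pi n}{2}\,\lambda z\,e^{-\lambda z^2}\sin(\pi nz/2)\ge0 .
\]
Hence $e^{\mu(u\wedge\sigma)}h(Y_{u\wedge\sigma})$ is a submartingale. As $h\le1$, $h(\pm1/n)=0$ and $k\le4$,
\[
e^{\mu/2}P(\sigma>\tfrac12)\ge h(y-n)\ge e^{-k/4}\cos(\pi/4)\ge\tfrac14 .
\]
On $\{\sigma>\frac12\}$ we have $J(y)=e^{\lambda/2}$. Since $p\lambda-\mu=(4-\pi^2/8)n^2\ge8n^2/3$, it follows that
\[
E\,J(y)^p\ge\tfrac14e^{(p\lambda-\mu)/2}\ge\tfrac14e^{4n^2/3}.
\]
The density of $x+B_{1/2}$ is $\pi^{-1/2}e^{-(y-x)^2}$. Therefore
\[
E|\phi_{0,1}'(x)|^p\ge\sum_{n\ge3}\frac1{4n\sqrt\pi}\exp\Big(\frac{4n^2}3-(n+1+|x|)^2\Big)=\infty .
\]

Suppose now that $X_1\in\D^{1,p}$. On $\{\rho_{0,1}(x)<R\}$ the solution is unchanged if $\beta$ is replaced by a function in $C_c^\infty(\R)$ that equals $\beta$ on $[-R,R]$. By (M2) and (M3), and since $R$ is arbitrary, $D_uX_1=J(x+B_{1/2})=\phi'_{0,1}(x)$ for a.e.\ $u<1/2$. Hence $\|DX_1\|_p\ge2^{-1/2}\|\phi_{0,1}'(x)\|_p=\infty$, a contradiction.
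\end{proof}

\appendix
\section{Proof of Proposition \ref{key}}\label{app}

By translating the $F_i$ we may assume that $x=0$. Fix $t>0$ and a unit vector $\xi\in\R^N$. Let $w:[0,t]\times\R^d\to\R^N$ solve
\[
\partial_sw+\tfrac12\Delta w+V^\top w=0,\qquad w(t,\cdot)=\xi .
\]
Since $V$ is smooth, Picard iteration in $w(s)=\xi+\int_s^tq_{u-s}*(V^\top w)(u)\dd u$ produces a bounded classical solution with bounded derivatives. The size of these bounds plays no role. By It\^o's formula $\langle w(s,B_s),Z_s\rangle$ is a martingale, so
\begin{equation}\label{dual}
\langle\xi,EZ_t\rangle=\langle w(0,0),Z_0\rangle .
\end{equation}

It remains to bound $|w(0,0)|$. Evaluating all functions at $(s,B_s)$, put
\[
\alpha(s)=\|w\|_2,\qquad\gamma(s)=\|\nabla w\|_2,\qquad\eta(s)=\big\|\,|w|\,|B_s|/s\,\big\|_2 .
\]
We use the Gaussian integration by parts formula $E[\partial_if(B_s)]=E[f(B_s)B^i_s]/s$ twice, each time summing over $i$. With $f(y)=y_i|w(s,y)|^2$ it gives
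\[
\eta^2=\frac ds\,\alpha^2+\frac2s\sum_iE\big[B_s^i\langle w,\partial_iw\rangle\big]\le\frac ds\,\alpha^2+2\eta\gamma .
\]
This yields the classical Gaussian inequality of Hardy type
\begin{equation}\label{hardy}
\eta\le2\gamma+\alpha\sqrt{d/s}.
\end{equation}
With $f=\langle w,F_iw\rangle$ it gives
\begin{equation}\label{form}
E\langle w,Vw\rangle
=\sum_iE\Big[\langle w,F_iw\rangle\frac{B^i_s}s-\langle\partial_iw,F_iw\rangle-\langle w,F_i\partial_iw\rangle\Big]
\le\kappa\alpha(\eta+2\gamma).
\end{equation}
By It\^o's formula for $|w(s,B_s)|^2$, followed by \eqref{form} and \eqref{hardy},
\[
(\alpha^2)'=\gamma^2-2E\langle w,Vw\rangle
\ge\gamma^2-8\kappa\alpha\gamma-2\kappa\sqrt{d/s}\;\alpha^2
\ge-\big(16\kappa^2+2\kappa\sqrt{d/s}\,\big)\alpha^2 .
\]
The coefficient is integrable at $s=0$, and $\alpha$ is continuous on $[0,t]$ with $\alpha(t)=1$. Hence
\[
|w(0,0)|=\alpha(0)\le\exp\big(8\kappa^2t+2\kappa\sqrt{td}\,\big)\le e^{d+9\kappa^2t}.
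\]
As $\xi$ is arbitrary, \eqref{dual} proves the proposition. \qed

\begin{rem}\label{davie}
Although we have not needed it, Davie's estimate \cite{Dav}, in the form used in \cite{MMNPZ,MNP}, follows at once. Let $f_1,\dots,f_n$ be smooth scalar functions bounded by $1$, and let $i_1,\dots,i_n\in\{1,\dots,d\}$. On $\R^{n+1}$, with basis $e_0,\dots,e_n$, take $Z_0=e_0$ and $V=\lambda\sum_l\partial_{i_l}f_l\;e_le_{l-1}^\top$, so that $\kappa^2=d\lambda^2$ is admissible. The last coordinate of $Z_t$ is $\lambda^n$ times the integral below. The choice $\lambda^2=n/(18td)$ gives
\[
\Big|E\int_{0<t_1<\dots<t_n<t}\ \prod_{l=1}^n\partial_{i_l}f_l(t_l,x+B_{t_l})\dd t_1\cdots\mathrm{d}t_n\Big|
\le e^d\Big(\frac{18\,e\,t\,d}{n}\Big)^{n/2}.
\]
\end{rem}

\end{document}
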